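# A Short Proof of the Integrality of Two Variable Kostka Functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The symmetric functions $P_\lambda(x;q,t)$ of Macdonald [M1] have coefficients which are rational functions of two parameters. Multiplying $P_\lambda$ by a certain product over the boxes of $\lambda$ gives its integral form $J_\lambda$. The two variable Kostka functions are the coefficients in
$$J_\lambda(x;q,t)=\sum_\mu K_{\lambda\mu}(q,t)\,S_\mu(x;t),$$
where the $S_\mu$ are the $t$-Schur functions. Macdonald conjectured that they lie in $\mathbb N[q,t]$. The main theorem of Knop's paper [K] states that they lie in $\mathbb Z[q,t]$, and this note gives a simpler proof of it.

Several proofs are known. Those of Knop and of Sahi [S] use non-symmetric polynomials and Hecke operators. Those of Garsia–Tesler [GT] and Garsia–Remmel [GR] use plethystic formulas. The theorem also follows from Haiman's proof of positivity [H] and from the combinatorial formula of [HHL].

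The simplest proofs I know are due to Kirillov–Noumi [KN], Lapointe–Vinet [LV] and Garsia–Zabrocki [GZ]. Each constructs a creation operator, which adds a column to $J_\lambda$ in an arbitrary number of variables. In [KN] and [LV] this gives integrality of the monomial coefficients, and the remaining denominators are removed by the duality between $q$ and $t$. In [GZ] the operator is a $q$-twist of one for Hall–Littlewood functions, and integrality is inherited from the inverse Kostka–Foulkes matrix.

Our proof needs no creation operator. The function $\sum_\mu K_{\lambda\mu}s_\mu(y)$ is the coefficient of a suitably normalized $P_\lambda(x)$ in the kernel $\Omega=\prod_{i,j}(x_iy_j;q)_\infty^{-1}$. We extract this coefficient by two moves: setting a variable $x_m$ to zero, and removing a column of length $m$ with Macdonald's difference operator in exactly $m$ variables. Both moves preserve the class of series $g\,\Omega$ in which $g$ is a symmetric polynomial with integral coefficients. The theorem follows at once, without duality, Pieri rules or Hall–Littlewood theory.

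The idea of applying this column operator to a Cauchy kernel is due to Kirillov and Noumi ([KN], Lemma 4.1). It is also the starting point of [GZ] (Propositions 1.2 and 1.3), and our Lemma 4.2 is contained in both papers. There the operator is applied once, and the remaining work is to reproduce its effect by an operator in the other set of variables. What I have not found in the literature is that this transfer can be omitted, because the operator can be iterated where it stands (Lemma 4.3 and Theorem 5.1).

Sections 2 and 3 recall standard facts from Macdonald's book, all of which [KN] and [GZ] also use. The proof occupies Sections 4 to 6. Only one of the facts about $P_\lambda$, the norm formula, goes beyond the basic theory in [M2], VI.2–4, and Section 7 gives a short proof of it. We do not treat positivity, nor the results of [K] on non-symmetric polynomials and Jack polynomials.

## 2. Definitions

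Let $k:=\mathbb Q(q,t)$. For a partition $\lambda$ we write $|\lambda|$ for its size and $l(\lambda)$ for its number of non-zero parts. A box $s=(i,j)$ of $\lambda$ has arm-length $a(s):=\lambda_i-j$ and leg-length $l(s):=\#\{r>i\mid\lambda_r\ge j\}$. Put
$$c_\lambda:=\prod_{s\in\lambda}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr),\qquad c'_\lambda:=\prod_{s\in\lambda}\bigl(1-q^{a(s)+1}t^{l(s)}\bigr).$$
If $l(\lambda)=m>0$, then $\lambda^*:=(\lambda_1-1,\dots,\lambda_m-1)$ denotes $\lambda$ without its first column.

Let $P_\lambda$ be the monic Macdonald symmetric function. It is homogeneous of degree $|\lambda|$, and $P_0=1$. We use two other normalizations,
$$J_\lambda:=c_\lambda P_\lambda,\qquad \hat P_\lambda:=P_\lambda/c'_\lambda .$$
Let $\sigma$ be the $k$-algebra automorphism of the ring of symmetric functions which multiplies the power sum $p_r$ by $1-t^r$. The $t$-Schur functions are $S_\mu=\sigma(s_\mu)$, where $s_\mu$ is the Schur function. Thus the definition of the Kostka functions reads
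$$H_\lambda:=\sigma^{-1}(J_\lambda)=\sum_{|\mu|=|\lambda|}K_{\lambda\mu}(q,t)\,s_\mu .$$
The order of the indices is that of [K]; it is reversed in [M2].

We regard $(u;q)_\infty=\prod_{r\ge0}(1-q^ru)$ as a power series in $u$ over $k$. The Cauchy kernel is
$$\Pi(x,y):=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}=\exp\sum_{r\ge1}\frac{1-t^r}{1-q^r}\,\frac{p_r(x)p_r(y)}r .$$

**2.1. Theorem.** ([M2], VI.4, in particular (4.13) and (4.17))

a) *The polynomials $P_\lambda(x_1,\dots,x_m)$ with $l(\lambda)\le m$ form a $k$-basis of the symmetric polynomials in $m$ variables. Those with $l(\lambda)>m$ are zero.*

b) *If $l(\lambda)=m>0$, then $P_\lambda=x_1\cdots x_m\,P_{\lambda^*}$ in $m$ variables.*

c) *There are $b_\lambda\in k$ such that $\Pi(x,y)=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y)$.*

**2.2. Theorem.** ([M2], VI (6.19); see also Section 7) *We have $b_\lambda=c_\lambda/c'_\lambda$.*

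Together these say $\Pi(x,y)=\sum_\lambda\hat P_\lambda(x)J_\lambda(y)$. Apply $\sigma^{-1}$ in the variables $y$, which removes the factor $1-t^r$ from the exponential. Then keep only $x_1,\dots,x_m$ and $y_1,\dots,y_n$. The result is
$$\Omega_m:=\prod_{i=1}^m\prod_{j=1}^n\frac1{(x_iy_j;q)_\infty}=\sum_{l(\lambda)\le m}\hat P_\lambda(x)\,H_\lambda(y).\tag{1}$$

From now on $n$ is fixed, and the $y_j$ are treated as scalars. Put
$$R:=\mathbb Z[q,t,y_1,\dots,y_n],$$
and let $R_m$ be the ring of symmetric polynomials in $x_1,\dots,x_m$ with coefficients in $R$. In particular, $R_0=R$.

## 3. The Macdonald operator

Let $m\ge1$, let $\Delta:=\prod_{i<j}(x_i-x_j)$ be the Vandermonde determinant in $x_1,\dots,x_m$, and put
$$\partial_mf:=\Delta^{-1}\sum_{w}\operatorname{sgn}(w)\,w(f),$$
where $w$ runs through the permutations of these variables. The operator $\partial_m$ commutes with multiplication by symmetric polynomials and power series. It sends each monomial to zero or, up to sign, to a Schur polynomial. Hence it maps $R[x_1,\dots,x_m]$ into $R_m$.

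Let $T_i$ be the substitution $x_i\mapsto qx_i$. Macdonald's operator ([M2], VI (3.2)) acts on a symmetric polynomial $F$ by
$$D_m(u)F:=\partial_m\Bigl(\prod_{i=1}^m x_i^{m-i}\bigl(1-ut^{m-i}T_i\bigr)F\Bigr).$$
The $m$ factors involve different variables, so they commute. The operator preserves degrees, and we extend it to symmetric power series degree by degree.

**3.1. Theorem.** ([M2], VI (4.15)) *If $l(\lambda)\le m$, then $D_m(u)P_\lambda=d_{m,\lambda}(u)P_\lambda$ in $m$ variables, where*
$$d_{m,\lambda}(u):=\prod_{i=1}^m\bigl(1-uq^{\lambda_i}t^{m-i}\bigr).$$

## 4. Recursion relations

We first compare the eigenvalues with the normalizing factors.

**4.1. Lemma.** *If $l(\lambda)=m>0$, then $c'_\lambda=d_{m,\lambda}(1)\,c'_{\lambda^*}$ and $c_\lambda=d_{m,\lambda^*}(t)\,c_{\lambda^*}$.*

*Proof:* The box $(i,1)$ has arm-length $\lambda_i-1$ and leg-length $m-i$. All other boxes keep their arm- and leg-lengths when the first column is removed. ∎

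Now define $L_m:=(x_1\cdots x_m)^{-1}D_m(1)$.

**4.2. Lemma.** *In $m$ variables, $L_m\hat P_\lambda=\hat P_{\lambda^*}$ if $l(\lambda)=m$, and $L_m\hat P_\lambda=0$ if $l(\lambda)<m$.*

*Proof:* If $l(\lambda)<m$, the last factor $1-q^{\lambda_m}$ of $d_{m,\lambda}(1)$ is zero. If $l(\lambda)=m$, then Theorems 3.1 and 2.1b give $L_mP_\lambda=d_{m,\lambda}(1)P_{\lambda^*}$. Divide by $c'_\lambda$ and use Lemma 4.1. ∎

Next we apply $L_m$ to multiples of the kernel. With $E(u):=\prod_{j=1}^n(1-uy_j)$, put
$$B_i:=x_i^{m-i-1}\bigl(1-t^{m-i}E(x_i)T_i\bigr)\quad(1\le i\le m),\qquad M_mg:=\partial_m(B_1\cdots B_m\,g).$$

**4.3. Lemma.** *If $g\in R_m$, then $M_mg\in R_m$ and $L_m(g\,\Omega_m)=(M_mg)\,\Omega_m$.*

*Proof:* Every $B_i$ maps $R[x_1,\dots,x_m]$ into itself. For $i<m$ this is clear, since no negative exponent occurs. For $i=m$ we have
$$B_mf=\frac{f-E(x_m)T_mf}{x_m},$$
and the numerator vanishes at $x_m=0$ because $E(0)=1$. Hence $M_mg\in R_m$.

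From $(u;q)_\infty=(1-u)(qu;q)_\infty$ we get $T_i\Omega_m=E(x_i)\Omega_m$. Therefore
$$\prod_{i=1}^m x_i^{m-i}\bigl(1-t^{m-i}T_i\bigr)(g\,\Omega_m)=x_1\cdots x_m\,\Omega_m\cdot(B_1\cdots B_m\,g).$$
The factor $x_1\cdots x_m\,\Omega_m$ is symmetric, so applying $\partial_m$ gives the assertion. ∎

## 5. Integrality

By Theorem 2.1a, every symmetric power series in $x_1,\dots,x_m$ over $k[y]$ has a unique expansion in the $\hat P_\lambda$ with $l(\lambda)\le m$. The coefficients lie in $k[y]$.

**5.1. Theorem.** *Let $m\ge0$ and $g\in R_m$, and write*
$$g\,\Omega_m=\sum_{l(\lambda)\le m}a_\lambda\,\hat P_\lambda(x).$$
*Then every $a_\lambda$ lies in $R$.*

*Proof:* We use induction on $m+|\lambda|$, for all $g$ at once. If $m=0$, then $\lambda=0$ and $a_0=g\in R$. Let $m>0$.

If $l(\lambda)<m$, set $x_m=0$. By Theorem 2.1a, $a_\lambda$ is the coefficient of $\hat P_\lambda$ in $(g|_{x_m=0})\,\Omega_{m-1}$, and $g|_{x_m=0}\in R_{m-1}$.

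If $l(\lambda)=m$, apply $L_m$. By Lemmas 4.2 and 4.3, $a_\lambda$ is the coefficient of $\hat P_{\lambda^*}$ in $(M_mg)\,\Omega_m$, and $M_mg\in R_m$.

In both cases the induction hypothesis gives $a_\lambda\in R$. ∎

## 6. Kostka functions

The main theorem is the case $g=1$.

**6.1. Theorem.** *Every Kostka function $K_{\lambda\mu}(q,t)$ lies in $\mathbb Z[q,t]$.*

*Proof:* Take $m=l(\lambda)$ and $n\ge|\lambda|$. By (1) and Theorem 5.1, the polynomial $H_\lambda(y_1,\dots,y_n)$ has coefficients in $\mathbb Z[q,t]$. The Schur polynomials form a $\mathbb Z$-basis of the symmetric polynomials over $\mathbb Z$, and $s_\mu(y_1,\dots,y_n)\ne0$ for every $\mu$ of size $|\lambda|$. Hence the Schur coefficients $K_{\lambda\mu}$ of $H_\lambda$ lie in $\mathbb Z[q,t]$. ∎

This is Theorem 6.3 of [K]. Theorem 6.1 of that paper is the following equivalent form, in which $Q_\nu(x;t)$ is the Hall–Littlewood function.

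**6.2. Corollary.** *Every $J_\lambda$ is a $\mathbb Z[q,t]$-linear combination of the $Q_\nu(x;t)$.*

*Proof:* The transition matrix between the $S_\mu$ and the $Q_\nu$ is unitriangular over $\mathbb Z[t]$ ([M2], III.6). ∎

Unwinding the induction also gives a formula in which integrality is visible at every step.

**6.3. Corollary.** *Let $m_1\ge\dots\ge m_r$ be the column lengths of $\lambda$. Put $g_0:=1$. For $1\le j\le r$, obtain $g_j$ from $g_{j-1}$ by setting $x_i=0$ for all $i>m_j$ and then applying $M_{m_j}$. Then $H_\lambda(y)=g_r|_{x=0}$.*

*Proof:* By (1) and the two steps in the proof of Theorem 5.1, $H_\lambda(y)$ is the coefficient of $\hat P_0=1$ in $g_r\,\Omega_{m_r}$. This is the constant term in $x$. ∎

**Example:** Let $\lambda=(2,1)$, and let $e_i$ be the elementary symmetric polynomials in $y$. Then
$$g_1=\partial_2\Bigl(\bigl(1-tE(x_1)\bigr)\,\frac{1-E(x_2)}{x_2}\Bigr)=\alpha+\beta\,(x_1+x_2)+\cdots$$
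with $\alpha=te_1^2+(1-t)e_2$ and $\beta=-te_1e_2-(1-t)e_3$. Setting $x_2=0$, applying $M_1$ and taking the constant term gives
$$H_{21}=e_1\alpha+(1-q)\beta=t\,s_3+(1+qt)\,s_{21}+q\,s_{111}.$$

**Remark:** A column by column construction through nested sets of auxiliary variables also underlies the integral representations of [AOS].

## 7. The norm formula

Theorem 2.2 is classical, but [M2] obtains it only after duality and the evaluation formula. To show that none of the work is hidden there, we deduce it from Theorems 2.1 and 3.1 and Lemma 4.1. The identity (2) below is, up to the symmetry of $\Pi$, a special case of [KN], (5.2). The reduction to $q=t$ is a device of Macdonald which is also used in [KN].

*Proof of Theorem 2.2:* Let both $x$ and $y$ consist of $m$ variables, and let $D_m(u)$ act on $x$. We claim that
$$D_m(1)\,\Pi=x_1\cdots x_m\,y_1\cdots y_m\,D_m(t)\,\Pi.\tag{2}$$
Since $T_i\Pi=\Pi\cdot\prod_j(1-x_iy_j)/(1-tx_iy_j)$, the quotient $\Pi^{-1}D_m(u)\Pi$ does not depend on $q$. So it suffices to check (2) for $q=t$.

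In that case $\Pi=\sum_\lambda s_\lambda(x)s_\lambda(y)$. Moreover, $D_m(u)F=\Delta^{-1}\prod_i(1-uT_i)(\Delta F)$, so $D_m(u)$ multiplies $s_\lambda$ by $\prod_i(1-ut^{\lambda_i+m-i})$. Hence both sides of (2) equal
$$\sum_{l(\lambda)=m}\ \prod_{i=1}^m\bigl(1-t^{\lambda_i+m-i}\bigr)\,s_\lambda(x)s_\lambda(y),$$
which proves the claim.

Now let $q$ be an indeterminate again, and let $l(\lambda)=m>0$. Comparing the coefficients of $P_\lambda(x)P_\lambda(y)$ in (2) by means of Theorems 2.1 and 3.1 gives
$$d_{m,\lambda}(1)\,b_\lambda=d_{m,\lambda^*}(t)\,b_{\lambda^*}.$$
By Lemma 4.1, the quotient $c_\lambda/c'_\lambda$ satisfies the same recursion. Both equal $1$ for $\lambda=0$. ∎
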